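\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{procedure}{Procedure}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{A Short Proof of the Tight Upper Bounds for\\ Streett and Parity Complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complementation of $\omega$-automata underlies many decision procedures in logic and verification. Cai and Zhang proved that a Streett automaton with $n$ states and $k$ pairs has a complementary B\"uchi automaton with $2^{O(n\lg n+nk\lg k)}$ states for $k=O(n)$ and $2^{O(n^2\lg n)}$ states for $k=\omega(n)$, and that $2^{O(n\lg n)}$ states suffice for parity automata. These bounds are tight. The existing proofs rely on nested rankings of infinite run graphs or on refinements of Safra trees. We give a short, self-contained proof in which a rank is a single number, namely a position on a walk in the Zielonka tree of the acceptance condition. One induction on finite graphs produces the ranks. The complement has at most $3(3n^3z)^n$ states, where $z$ is the size of the tree, and all three bounds follow by estimating $z$.
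\end{abstract}

\section{Introduction}
\label{sec:introduction}

Automata on infinite words describe the behaviors of systems that do not terminate. To check that a system meets a specification given by such an automaton, one complements the specification and tests an intersection for emptiness. The size of the complement governs the cost of this method. Streett automata are of particular interest here because they express strong fairness directly. Their size has two parameters, the number $n$ of states and the number $k$ of pairs, and $k$ may be exponential in $n$.

\paragraph{Related Work.}
B\"uchi proved closure under complementation by means of Ramsey's theorem~\cite{Buc62}. For B\"uchi automata the optimal blow-up is $2^{\Theta(n\lg n)}$~\cite{Mic88,Saf88}, and Breuers, L\"oding and Olschewski showed that B\"uchi's approach can be refined to reach it~\cite{BLO12}. For Streett automata, several constructions achieve $2^{O(nk\lg nk)}$~\cite{Kla91,Saf92,KV05,Pit06}. Cai and Zhang lowered this to $2^{O(n\lg n+nk\lg k)}$ for $k=O(n)$ and $2^{O(n^2\lg n)}$ for $k=\omega(n)$, obtained $2^{O(n\lg n)}$ for parity automata~\cite{CZ11}, and proved matching Streett lower bounds~\cite{CZ11lower}. They later reached the same state bounds for determinization by refining Safra trees~\cite{CZ12}, and Tian, Wang and Duan improved that construction~\cite{TWD20}. Schewe and Varghese gave a complementation of transition-based parity automata that is optimal up to a factor $O(n)$~\cite{SV14}.

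\paragraph{Ranking-based Complementation.}
A ranking is a locally checkable certificate that all runs over a word are rejecting. The method is due to Klarlund~\cite{Kla91} and was developed by Kupferman and Vardi~\cite{KV01,KV05}. In~\cite{CZ11}, a rank is a tuple of generalized co-B\"uchi ranks, computed by two nested removal procedures on the infinite run graph, and the complement verifies the ranks with a breakpoint construction~\cite{MH84}. There are too many such tuples, so two further analyses restrict which of them occur. One concerns minimal choices of indices. The other uses disjoint infinite paths to organize the ranks of a level into a tree with at most $n$ leaves, and counts these trees by Narayana numbers.

\paragraph{Our Results.}
We prove the upper bounds of~\cite{CZ11} in full, by one construction. The only outside result used is Ramsey's theorem. The proof has three ingredients.
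\begin{enumerate}
\item Certificates are needed only for words $uv^\omega$. The runs over such a word fold into a finite graph, in which at most $n$ \emph{marked} vertices signal the start of a period. The marks replace the breakpoint construction.
\item Splitting this graph recursively into strongly connected parts traces a walk in a fixed tree $\calZ$ of sets of states. The rank of a vertex is a position on the walk.
\item The walk goes down and up once per marked vertex. If $\calZ$ has $z$ nodes, we therefore need at most $(nz)^n$ walks, each with at most $2n^2$ positions.
\end{enumerate}
With so few positions we can afford \emph{every} assignment of ranks to states, so no correlation between ranks has to be analyzed. The complement has at most $3(3n^3z)^n$ states. Figure~\ref{fig:summary} lists the consequences.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|l|}
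\hline
Type & Bound on $z$ & States & Lower bound \\ \hline
Streett, $k=O(n)$ & $(k+1)^k$ & $2^{O(n\lg n+nk\lg k)}$ & \cite{CZ11lower} \\ \hline
Streett, $k=\omega(n)$ & $n^n$ & $2^{O(n^2\lg n)}$ & \cite{CZ11lower} \\ \hline
Parity & $n$ & $2^{O(n\lg n)}$ & \cite{Mic88} \\ \hline
\end{tabular}
\caption{The upper bounds of~\cite{CZ11} as instances of $3(3n^3z)^n$. The matching lower bounds are quoted for context only.}
\label{fig:summary}
\end{figure}

Several of our tools are classical. The reduction to words $uv^\omega$ is B\"uchi's argument~\cite{Buc62}; see also~\cite{CNP93}. The tree $\calZ$ is a compressed Zielonka tree, and the estimates of its size are standard~\cite{Zie98,DJW97}. The recursion is that of the Emerson--Lei emptiness test~\cite{EL87}, and Bourdoncle's weak topological orderings likewise lay out nested components on a line~\cite{Bou93}. Our rankings can be read as flattened Rabin measures in the sense of Klarlund and Kozen~\cite{KK91}. Related rankings serve to solve games~\cite{MST24,HJP26}, in the latter paper together with Zielonka trees. A subset phase followed by a ranking phase appears in~\cite{FKV06}, and a tree kept fixed during the second phase appears in~\cite{SV14}. Finally, the reason for the bound is the one found by Cai and Zhang: a certificate needs only $n$ branches of a tree determined by the acceptance condition. Our contribution is the ranking along a walk, which makes this economy part of the definition and has a short correctness proof.

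\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:rankings} defines the rankings, and Section~\ref{sec:streett} turns them into a complement automaton. Section~\ref{sec:complexity} counts its states, Section~\ref{sec:parity} treats parity automata, and Section~\ref{sec:conclusion} concludes. The lemmas are proved in the appendix.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic Notations.}
The set of integers from $i$ to $j$ is $[i..j]$, and $I=[1..k]$. The letters of a finite or infinite word $w$ are $w(0),w(1),\ldots$ The domain of a partial function $g$ is $\dom g$.

\paragraph{Automata and Runs.}
An automaton $\calA=(\Sigma,Q,Q_0,\Delta,\calF)$ has an alphabet $\Sigma$, a set $Q$ of $n\ge1$ states, initial states $Q_0\subseteq Q$, transitions $\Delta\subseteq Q\times\Sigma\times Q$ and an acceptance condition $\calF$. We write $\Delta(S,u)$ for the set of states reached from a state or set of states $S$ by reading the finite word $u$. A \emph{run} over $w\in\Sigma^\omega$ is a sequence $\varrho\in Q^\omega$ with $\varrho(0)\in Q_0$ and $\varrho(j+1)\in\Delta(\varrho(j),w(j))$ for all $j$. The states it visits infinitely often form the set $\Inf(\varrho)$. The condition $\calF$ declares each subset of $Q$ accepting or rejecting. The automaton accepts $w$ if $\Inf(\varrho)$ is accepting for some run $\varrho$ over $w$, and rejects $w$ otherwise.

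\paragraph{Acceptance Conditions and Types.}
Given $G,B\colon I\to2^Q$, a set $X\subseteq Q$ \emph{violates} $i\in I$ if $X\cap G(i)\ne\emptyset$ and $X\cap B(i)=\emptyset$.
\begin{itemize}
\item \emph{Streett}: $X$ is accepting if it violates no index.
\item \emph{Parity}: the special case $B(1)\subset G(1)\subset\cdots\subset B(k)\subset G(k)$.
\item \emph{B\"uchi}: the special case $k=1$, $G(1)=Q$. The states in $B(1)$ are called \emph{final}.
\end{itemize}
Under a Streett condition, $\emptyset$ is accepting and so is every union of accepting sets. Hence each $X\subseteq Q$ has a largest accepting subset, which we denote by $\core(X)$. Note that $X\subseteq X'$ implies $\core(X)\subseteq\core(X')$. From now on $\calA$ is a fixed Streett automaton.

\paragraph{Marked Graphs.}
A \emph{marked graph} is a directed graph, with loops allowed, in which every vertex $x$ carries a state $\st(x)\in Q$ and some vertices are marked. A \emph{cycle} is a closed path of positive length; it may repeat vertices. A finite marked graph is \emph{rejecting} if every cycle contains a marked vertex and the states on every cycle form a rejecting set.

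\paragraph{Ultimately Periodic Words.}
The following classical fact lets us work with finite graphs. It has no effect on the size of the construction.

\begin{lemma}[cf.~\cite{Buc62}]
\label{lem:periodic}
If two Streett automata reject a common word, then they reject a common word $uv^\omega$ with $u$ and $v$ finite and nonempty.
\end{lemma}

\section{Rankings along Tours}
\label{sec:rankings}

In this section we define our certificates and state that they are sound and complete. We begin with a tree that depends only on the acceptance condition.

\begin{definition}[The Tree $\calZ$]
\label{def:tree}
Each node $t$ of $\calZ$ has a label $Y(t)\subseteq Q$. The root has label $Q$. A node $t$ has one child for each inclusion-maximal rejecting subset of $\core(Y(t))$, and that subset is the label of the child.
\end{definition}

Since $\emptyset$ and $\core(Y(t))$ are accepting, labels are nonempty and strictly decrease along a branch. So a branch has at most $n$ nodes. We move through $\calZ$ by three kinds of steps: down to a child ($\downarrow$), up to the parent ($\uparrow$), and a \emph{pause} at the current node ($\bullet$).

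\begin{definition}[Tour]
\label{def:tour}
An \emph{$m$-tour at $t$} is a sequence $\tau=t_0,\ldots,t_N$ of nodes in the subtree rooted at $t$, with $t_0=t_N=t$, whose steps spell a word in
\[
({\downarrow}^*\,{\bullet}\,{\uparrow}^*)^m .
\]
The $m$ factors are the \emph{legs} of $\tau$, and the numbers in $[0..N]$ are its \emph{positions}. When $\tau$ is understood we write $Y_r$ for $Y(t_r)$.
\end{definition}

Ranks are positions. They may fall freely, but a state in $\core(Y_r)$ may not rise from, across or to position $r$. At a marked vertex, keeping the same rank already counts as rising.

\begin{definition}[Ranking]
\label{def:ranking}
Let $f$ map the vertices of a marked graph to positions of a tour $\tau$. An edge $x\to y$ is \emph{rising} if $f(x)<f(y)$, or if $f(x)=f(y)$ and $x$ is marked. We call $f$ a \emph{ranking along $\tau$} if
\begin{enumerate}[label=\textup{(R\arabic*)},ref=\textup{(R\arabic*)},leftmargin=*]
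\item\label{R1} $\st(x)\in Y_{f(x)}$ for every vertex $x$;
\item\label{R2} $\st(x)\notin\core(Y_r)$ for every rising edge $x\to y$ and every $r\in[f(x)..f(y)]$.
\end{enumerate}
\end{definition}

\begin{example}[Ranking]
Let $Q=\{q_1,q_2,q_3\}$, $G(1)=\{q_1\}$, $B(1)=\{q_3\}$, $G(2)=\{q_2\}$ and $B(2)=\{q_1\}$. Then $\calZ$ consists of the root, whose core is $Q$, and two leaves. Their labels are $L=\{q_1,q_2\}$ and $L'=\{q_2,q_3\}$, with cores $\emptyset$ and $\{q_3\}$. Take marked vertices $x,x'$ carrying $q_1,q_2$, unmarked vertices $y,y'$ carrying $q_2,q_3$, and edges $x\rightleftarrows y$, $x'\rightleftarrows y'$ and $x'\to y$. Along the $2$-tour with labels
\[
Q,\ L,\ L,\ Q,\ L',\ L',\ Q
\]
we get a ranking by giving $x,y$ rank $2$ and $x',y'$ rank $5$. An additional edge $x\to y'$ would create a cycle with the accepting set of states $Q$. Condition~\ref{R2} forbids this edge at position $3$.
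\end{example}

Consider the interval of positions in which an infinite path eventually moves, and a position $r$ in it whose node is closest to the root. The path stays inside $Y_r$, yet it must leave $\core(Y_r)$ each time it rises at $r$. This is the reason for soundness.

\begin{lemma}[Soundness]
\label{lem:sound}
Suppose a marked graph, finite or infinite, has a ranking along a tour. If an infinite path visits marked vertices infinitely often, then the states it visits infinitely often form a rejecting set.
\end{lemma}

In the other direction, a ranking is built recursively. A graph that is not strongly connected is cut in two, and the two tours are concatenated. A strongly connected graph is passed to a child of the current node.

\begin{lemma}[Completeness]
\label{lem:complete}
Let $t$ be a node of $\calZ$ and let $H$ be a finite rejecting graph with $m$ marked vertices and all states in $Y(t)$. Then $H$ has a ranking along some $m$-tour at $t$ in which all marked vertices have positive rank.
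\end{lemma}

\section{Simplified Streett Complementation}
\label{sec:streett}

The complement starts with the subset construction. At some point it guesses a tour, which it keeps forever. From then on it guesses ranks level by level, together with a bit that says whether the level is marked. It accepts if it marks infinitely many levels.

\begin{procedure}[Streett Complementation]\mbox{}\\
\label{pro:complement}%
Input: a Streett automaton $\calA$. Output: a B\"uchi automaton $\calC$.

The states of $\calC$ are the sets $S\subseteq Q$ and the triples $\langle\tau,g,b\rangle$, where $\tau$ is an $n$-tour at the root of $\calZ$, $g$ is a partial function from $Q$ to the positions of $\tau$ with $q\in Y_{g(q)}$ for all $q\in\dom g$, and $b\in\{0,1\}$. The initial state is the set $Q_0$. The final states are the triples with $b=1$. On a letter $\sigma$ the transitions are:
\begin{enumerate}[label=\textup{(T\arabic*)},ref=\textup{(T\arabic*)},leftmargin=*]
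\item\label{T1} $S\to\Delta(S,\sigma)$;
\item\label{T2} $S\to\langle\tau,g,b\rangle$ whenever $\Delta(S,\sigma)\subseteq\dom g$;
\item\label{T3} $\langle\tau,g,b\rangle\to\langle\tau,g',b'\rangle$ whenever $\Delta(\dom g,\sigma)\subseteq\dom g'$ and, for all $p\in\dom g$ and $q\in\Delta(p,\sigma)$,
\[
g(p)<g'(q)+b\quad\Longrightarrow\quad p\notin\core(Y_r)\ \text{ for all } r\in[g(p)..g'(q)].
\]
\end{enumerate}
\end{procedure}

The restriction on $g$ is~\ref{R1}. The implication in~\ref{T3} is~\ref{R2} for the edges between two consecutive levels.

\begin{lemma}
\label{lem:correct}
$\calC$ accepts exactly the words that $\calA$ rejects.
\end{lemma}

\section{Complexity}
\label{sec:complexity}

Let $z$ be the number of nodes of $\calZ$. We bound the size of $\calC$ in terms of $z$, and then $z$ in terms of $n$ and $k$.

\paragraph{Bounding the Number of States.}
A leg is described by the node where it pauses and the number of steps it then climbs. This gives the following count.

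\begin{lemma}
\label{lem:states}
$\calC$ has at most $3(3n^3z)^n$ states.
\end{lemma}

\paragraph{Bounding $z$.}
Let $t'$ be a child of $t$, and let $i$ be an index violated by $Y(t')$. The set $\core(Y(t))\setminus B(i)$ contains $Y(t')$ and so violates $i$ too. By maximality,
\begin{equation}
\label{eq:child}
Y(t')=\core(Y(t))\setminus B(i).
\end{equation}
A node can thus be named by a sequence of indices as well as by a chain of sets. The first naming is economical for small $k$, the second for large $k$.

\begin{lemma}
\label{lem:tree}
$z\le(k+1)^k$ and $z\le n^n$.
\end{lemma}

Lemmas~\ref{lem:correct}, \ref{lem:states} and~\ref{lem:tree} together give the main theorem of~\cite{CZ11}, with explicit constants.

\begin{theorem}[Streett Upper Bound]
\label{thm:streett}
Every Streett automaton with $n$ states and $k$ pairs has a complementary B\"uchi automaton with at most
\[
3\,(3n^3)^n\cdot\min\bigl\{(k+1)^{nk},\ n^{n^2}\bigr\}
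\]
states. In particular, $2^{O(n\lg n+nk\lg k)}$ states suffice for $k=O(n)$, and $2^{O(n^2\lg n)}$ states suffice for $k=\omega(n)$.
\end{theorem}

\section{Parity Complementation}
\label{sec:parity}

Parity automata need no separate construction. Their sets $B(i)$ form a chain, so by~\eqref{eq:child} the labels of any two children of a node are comparable. As these labels are maximal, each node has at most one child. Hence $\calZ$ is a single branch and $z\le n$. Lemmas~\ref{lem:correct} and~\ref{lem:states} now give the second theorem of~\cite{CZ11}.

\begin{theorem}[Parity Upper Bound]
\label{thm:parity}
Every parity automaton with $n$ states has a complementary B\"uchi automaton with at most $3(3n^4)^n=2^{O(n\lg n)}$ states.
\end{theorem}

\section{Concluding Remarks}
\label{sec:conclusion}

We derived the tight upper bounds for Streett and parity complementation from one construction. Two features of the argument may be useful elsewhere.
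\begin{enumerate}
\item The correctness proof uses only that accepting sets are closed under union. The pairs enter when $z$ is estimated.
\item The bound $3(3n^3z)^n$ adapts to the individual condition. Every class of Streett conditions with $z$ polynomial in $n$ can be complemented with $2^{O(n\lg n)}$ states. For generalized B\"uchi conditions, where $G(i)=Q$ for all $i$, every rejecting set has empty core. Then $z\le k+1$ by~\eqref{eq:child}, and we recover the known bound $2^{O(n\lg nk)}$~\cite{KV04}.
\end{enumerate}
We have not tried to optimize the factor $(3n^3)^n$. It would be interesting to know whether a normal form for tours yields bounds for Streett automata as precise as those of~\cite{SV14} for parity automata.

\appendix
\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:periodic}]
Assume the two automata have disjoint state sets and both reject $w$. The \emph{profile} of a finite word is the set of triples $(p,X,q)$ such that one of the automata can read the word from $p$ to $q$ while visiting exactly the states in $X$. Color each pair $i<j$ of positive integers by the profile of $w(i)\cdots w(j-1)$. Ramsey's theorem~\cite{Ram30} says that if the pairs from an infinite set are colored with finitely many colors, then all pairs from some infinite subset have the same color. So $w=uv_1v_2\cdots$, where all factors are nonempty and all $v_j$ have the same profile.

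Take a run of either automaton over $uv_1^\omega$. For each $j$, replace the segment that reads the $j$-th copy of $v_1$ by a segment that reads $v_j$ and has the same endpoints and the same set of states. The result is a run over $w$ with the same set of infinitely visited states. Hence both automata reject $uv_1^\omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $f$ be a ranking along $t_0,\ldots,t_N$. After dropping a prefix of the path, every state and every rank on it occurs infinitely often. Let $X$ be the set of these states, and let $r_{\min}$ and $r_{\max}$ be the least and greatest of these ranks. The nodes $t_{r_{\min}},\ldots,t_{r_{\max}}$ form a connected part of $\calZ$, so they all lie in the subtree rooted at $t_r$ for some $r\in[r_{\min}..r_{\max}]$. By~\ref{R1}, $X\subseteq Y_r$.

The path has a rising edge $x\to y$ with $f(x)\le r\le f(y)$. Indeed, if $r_{\min}<r$, take an edge from a rank below $r$ to a rank at least $r$. If $r<r_{\max}$, take an edge from a rank at most $r$ to a rank above $r$. If $r_{\min}=r=r_{\max}$, take an edge that leaves a marked vertex. By~\ref{R2}, $\st(x)\in X\setminus\core(Y_r)$. Since $\core(Y_r)$ contains every accepting subset of $Y_r$, the set $X$ is rejecting.
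\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $V$ be the vertex set of $H$. We use induction on $|V|+|Y(t)|$, noting that subgraphs of a rejecting graph are rejecting. Along any tour at $t$ we have $\core(Y_r)\subseteq\core(Y(t))$ for all $r$. So an edge $x\to y$ with $\st(x)\notin\core(Y(t))$ satisfies~\ref{R2} whatever the ranks are. We delete all such edges from $H$ and distinguish three cases.

\emph{Case 1: $H$ has no edge.} Take the tour that consists of $m$ pauses at $t$, and give every vertex rank $m$.

\emph{Case 2: $H$ has an edge and is not strongly connected.} Partition $V$ into nonempty sets $V_1$ and $V_2$ with no edge from $V_1$ to $V_2$. By induction, the two induced subgraphs have rankings along tours $\tau_1$ and $\tau_2$ at $t$, with $m$ legs in total. Follow $\tau_1$ and then $\tau_2$, identifying the last position $N_1$ of $\tau_1$ with the first position of $\tau_2$. Define $f$ by keeping the ranks on $V_1$ and adding $N_1$ to the ranks on $V_2$. Only the edges $x\to y$ from $V_2$ to $V_1$ remain to be checked. They satisfy $f(x)\ge N_1\ge f(y)$, and the first inequality is strict if $x$ is marked, because $x$ had positive rank. So none of them is rising.

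\emph{Case 3: $H$ has an edge and is strongly connected.} Some cycle passes through all vertices. Hence $m\ge1$ and the set $X$ of states in $H$ is rejecting. Every vertex has an outgoing edge that was not deleted, so $X\subseteq\core(Y(t))$. Therefore $X\subseteq Y(t')$ for some child $t'$ of $t$. As $|Y(t')|<|Y(t)|$, induction gives a ranking along an $m$-tour at $t'$. Add $t$ at both ends of this tour and add $1$ to all ranks. The two new steps extend the first and the last leg, so we obtain a ranking along an $m$-tour at $t$.

In each case all marked vertices have positive rank.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Suppose $\calC$ has an accepting run over $w$, and let $\varrho$ be any run of $\calA$ over $w$. From some time $j_0$ on, the state of $\calC$ at time $j$ is a triple $\langle\tau,g_j,b_j\rangle$, and $\varrho(j)\in\dom g_j$ by~\ref{T1}--\ref{T3}. Consider the path $j_0\to j_0+1\to\cdots$ in which vertex $j$ carries $\varrho(j)$ and is marked if $b_j=1$. It has infinitely many marked vertices, and $j\mapsto g_j(\varrho(j))$ is a ranking along $\tau$. By Lemma~\ref{lem:sound}, $\Inf(\varrho)$ is rejecting. So $\calA$ rejects $w$.

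It remains to show that no word is rejected by both automata. By Lemma~\ref{lem:periodic}, it suffices to show that $\calC$ accepts every word $uv^\omega$, with $u,v$ nonempty, that $\calA$ rejects. Let $\ell=|v|$. Form the graph on $Q\times[0..\ell-1]$ with edges
\[
\langle p,j\rangle\to\langle q,(j+1)\bmod\ell\rangle\qquad\text{for } q\in\Delta(p,v(j)).
\]
The vertex $\langle p,j\rangle$ carries $p$ and is marked if $j=0$. Let $H$ be the part reachable from $\Delta(Q_0,u)\times\{0\}$. It has $m\le n$ marked vertices, and every cycle contains one. Reading $u$, moving to a cycle of $H$ and repeating that cycle forever gives a run of $\calA$ over $uv^\omega$. So the states on every cycle form a rejecting set, and $H$ is rejecting.

By Lemma~\ref{lem:complete}, $H$ has a ranking $f$ along an $m$-tour at the root. Appending $n-m$ pauses gives an $n$-tour $\tau$, along which $f$ is still a ranking. Put $g_j(q)=f(\langle q,j\rangle)$ for the vertices $\langle q,j\rangle$ of $H$, and put $b_0=1$ and $b_j=0$ for $j>0$. By~\ref{R1}, each $s_j=\langle\tau,g_j,b_j\rangle$ is a state of $\calC$. The automaton $\calC$ reaches $s_0$ on $u$ by using~\ref{T1} and, for the last letter, \ref{T2}. By~\ref{R2} and~\ref{T3}, it can move from $s_j$ to $s_{(j+1)\bmod\ell}$ on $v(j)$. Since $s_0$ is final, $\calC$ accepts $uv^\omega$.
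\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:states}]
Given its starting node, a leg is determined by the node where it pauses and by its number of upward steps, which is less than $n$. So there are at most $(nz)^n$ $n$-tours at the root. A leg has at most $2n-1$ steps, so such a tour has at most $2n^2$ positions and admits at most $(2n^2+1)^n\le(3n^2)^n$ partial functions $g$. The number of states is therefore at most
\[
2^n+2\,(nz)^n(3n^2)^n\le3(3n^3z)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Assign to each non-root node an index that its label violates. By~\eqref{eq:child}, a node is determined by the sequence of indices on the path to it from the root. If $t$ is assigned $i$, then $\core(Y(t))$ is accepting and disjoint from $B(i)$, hence disjoint from $G(i)$. So no proper descendant of $t$ is assigned $i$. The sequences thus have length at most $k$, and padding them with zeros gives $z\le(k+1)^k$.

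A node is also determined by the labels $Q=X_1\supsetneq\cdots\supsetneq X_d\ne\emptyset$ on the path to it. This chain is determined by the function from $Q$ to $[1..n]$ that sends $q$ to the largest $j$ with $q\in X_j$. Hence $z\le n^n$.
\end{proof}

\end{document}
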